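# On the Minimax Estimation of Latent Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a latent position graph whose link function is unknown, is supported on $[0,r]$, and is at least a constant times $(1-d/r)^\alpha$. The positions are only assumed to be $\varepsilon$-dense in their convex hull. Arias-Castro, Channarond, Pelletier and Verzelen showed that graph distances recover a latent distance $d$, up to scale, with error $O((\varepsilon/r)^{1/(1+\alpha)}d+r)$, and left open whether this is optimal. We show that the minimax exponent is $\max\{1/2,\,1/(1+\alpha)\}$. Graph distances therefore attain it exactly when $\alpha\le1$. For $\alpha>1$ it is attained, in every dimension, by an estimator with no tuning parameter.

## 1 Introduction

Let $W$ be the adjacency matrix of a graph on $[n]=\{1,\dots,n\}$, where $n\ge3$ and $W_{ii}=0$. The variables $(W_{ij}:i<j)$ are independent, with
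$$\mathbb P(W_{ij}=1)=p_{ij}:=\phi(d_{ij}),\qquad d_{ij}:=\|x_i-x_j\|.$$
The positions $x_1,\dots,x_n\in\mathbb R^v$ are deterministic and unknown. The link $\phi:[0,\infty)\to[0,1]$ is also unknown. It is non-increasing and vanishes on $(r,\infty)$.

The distances are identifiable at best up to a common factor. As in [2], we therefore measure the error of an estimator $\hat d$ by
$$\operatorname{err}(\hat d,d):=\inf_{s>0}\Big[\tbinom n2^{-1}\sum_{i<j}(s\hat d_{ij}-d_{ij})^2\Big]^{1/2}.$$

Let $\Omega$ be the convex hull of the positions and $\rho$ its diameter. Our only assumption on the positions is
$$\Lambda(x):=\sup_{z\in\Omega}\min_i\|z-x_i\|\le\varepsilon .$$
In particular, $\Omega$ may be very thin and the points may be very unevenly spread. We write $N:=r/\varepsilon$. We denote by $\Phi(\alpha,C_0)$ the class of links with $\phi(d)\ge C_0(1-d/r)^\alpha$ on $[0,r]$.

### 1.1 Related work

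Let $\delta_{ij}$ be the graph distance. Arias-Castro, Channarond, Pelletier and Verzelen [2, Theorem 3] proved the following. There are $C_1,C_2$, depending only on $(\alpha,C_0)$, such that if $\phi\in\Phi(\alpha,C_0)$, $\Lambda(x)\le\varepsilon$ and $N\ge C_1(\log n)^{1+\alpha}$, then with probability at least $1-1/n$,
$$0\le r\delta_{ij}-d_{ij}\le C_2\big[N^{-1/(1+\alpha)}d_{ij}+r\big]\quad\text{for all }i\ne j.\tag{1}$$
We use this result only when $\rho>r$. The same authors gave a matching lower bound for the indicator link, which corresponds to $\alpha=0$, and left minimax optimality open for $\alpha>0$. We know of no improvement of (1) under its own hypotheses.

Later work has mostly concerned random positions. For uniform samples and an indicator link, Dani, Díaz, Hayes and Moore [4] obtain errors below $r$, improving on [5]. For samples from a manifold, unknown links are treated by Fefferman, Marty and Ren [7] and by Huang, Jiradilok and Mossel [9]. The latter obtain the rate $n^{-2/(v+5)}$ up to logarithms, which is about $\varepsilon^{1/3}$ when $v=1$. Metric measure spaces are treated in [10]. The papers [7, 9, 10] require the link to be bi-Lipschitz, at least near zero.

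In dimension one, Giraud, Issartel and Verzelen [8] localize nearly equispaced points at the rate $\sqrt{\log(n)/n}$, also under a bi-Lipschitz condition. The scale $n^{-1/(1+\alpha)}$ appears in work of Janssen, Lin and Smith [11] on ordering the nodes of a graphon.

Our methods have several precedents.

- Fitting a graph in cut norm is used in [3], and averaging over small clusters in [7, 9, 10].
- Moment matching is a classical route to lower bounds [12].
- The idea that subgraph densities can be adjusted independently goes back to Erdős, Lovász and Spencer [6].
- The comparison with an erasure channel is the information-percolation method of Polyanskiy and Wu [13]; see also [1].

### 1.2 Our contribution

Set
$$\beta:=\max\Big\{\frac12,\frac1{1+\alpha}\Big\}.$$
We show that the minimax error is $N^{-\beta+o(1)}\rho+\Theta(r)$ when $n$ and $\rho/r$ are at most polynomial in $N$. Section 2 treats positions on a line. It gives a linear programming estimator with exponent $1/2$, and the lower bound. Section 3 extends the upper bound to all convex hulls and all dimensions. Section 4 discusses what remains open, and Section 5 contains the proofs.

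## 2 Simple setting

Suppose that $v=1$. Let $V_{ij}$ be the set of nodes $k$ such that every path from $i$ to $j$ passes within graph distance 18 of $k$. These are roughly the nodes between $i$ and $j$. We estimate $d_{ij}$ by the fractional domination number of this set,
$$\hat d_{ij}:=\min\Big\{\sum_l w_l:\ w\in\mathbb R_+^n,\ (Ww)_k\ge1\text{ for all }k\in V_{ij}\Big\},\tag{2}$$
with $\hat d_{ij}=0$ if the program is infeasible. This can be computed in polynomial time.

**Theorem 1.** *There is a numerical constant $C$ with the following property. Suppose that $v=1$, $\Lambda(x)\le\varepsilon$, $p_0:=\phi(r/2)>0$ and $N\ge Cp_0^{-2}\log n$. Then, with probability at least $1-1/n$, there is $s>0$ such that*
$$|s\hat d_{ij}-d_{ij}|\le\frac C{p_0}\Big[\sqrt{\frac{\log n}N}\;d_{ij}+r\Big]\quad\text{for all }i\ne j.\tag{3}$$

The behavior of $\phi$ near $r$ plays no role in (3). The next result shows that no estimator improves on the better of the exponents in (1) and (3), even if the link is known.

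**Theorem 2.** *Fix $\alpha>0$, $C_0\in(0,1)$, $\gamma>\beta$ and $D\ge1$. There are $c>0$ and $N_0$ such that, whenever $N\ge N_0$ and $10\le L\le N^D$, there are $n\le N^2L$ and $\phi\in\Phi(\alpha,C_0)$ with the following property. For every estimator $\hat d$, possibly depending on $\phi$, there are $x_1,\dots,x_n\in\mathbb R$ with $\Lambda(x)\le\varepsilon$ and $\rho\le Lr$ for which, with probability at least $2/5$,*
$$\operatorname{err}(\hat d,d)\ge c\,(N^{-\gamma}L+1)\,r .$$

Informally, $N^{-\beta}r$ is the distance by which one node can move without its edges revealing the move. The proof arranges such displacements so that they hide a stretching of the line. The resulting errors add up along the line rather than averaging out.

## 3 General setting

Now let $v$ be arbitrary. A *candidate* consists of points $y_1,\dots,y_n\in\mathbb R^n$ and a non-increasing function $\psi:[0,\infty)\to[0,1]$ vanishing on $(1,\infty)$. We call it *admissible* if
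$$\|y_i-y_j\|\le\delta_{ij}\le16\|y_i-y_j\|+2\quad\text{for all }i,j,\tag{4}$$
and
$$\Big|\sum_{i\in A,\,j\in B}\big(W_{ij}-\psi(\|y_i-y_j\|)\big)\Big|\le4\,(|A|\vee|B|)^{3/2}\sqrt{\log n}\quad\text{for all }A,B\subset[n].\tag{5}$$
Choose an admissible candidate that minimizes $\Lambda(y)$ to within $1/n$, and set $\hat d_{ij}=\|y_i-y_j\|$. If no candidate is admissible, set $\hat d=0$. This estimator depends on $W$ alone.

**Theorem 3.** *For this estimator, Theorem 1 holds in every dimension $v$, with a numerical constant $C$ that does not depend on $v$.*

For $\phi\in\Phi(\alpha,C_0)$ we have $p_0\ge2^{-\alpha}C_0$, so the hypotheses of Theorem 3 are weaker than those of (1), up to constants. For $\alpha>1$, the coefficient of $d_{ij}$ in (3) is of smaller order than that in (1) whenever $\log n=o(N^{(\alpha-1)/(\alpha+1)})$.

Define the minimax error $\mathcal R$ as the infimum of the numbers $\Delta$ for which some estimator has $\operatorname{err}(\hat d,d)\le\Delta$ with probability at least $2/3$. This is required for every $\phi\in\Phi(\alpha,C_0)$ and every configuration, in any dimension, with $n\le N^2L$, $\Lambda(x)\le\varepsilon$ and $\rho\le Lr$.

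**Corollary 1.** *Fix $\alpha,C_0,\gamma,D$ as in Theorem 2. There are $c,C>0$ such that, for $N$ large and $10\le L\le N^D$,*
$$c\,(N^{-\gamma}L+1)\ \le\ \mathcal R/r\ \le\ C\,\big(N^{-\beta}L\sqrt{\log N}+1\big).$$

The lower bound is Theorem 2. The upper bound follows from Theorem 3 if $\alpha>1$, and from (1) if $\alpha\le1$. In the latter case we replace infinite graph distances by zero and note that every estimator has error at most $\rho$.

Finally, (1) is sharp for graph distances, as its authors expected. The method itself is thus polynomially suboptimal when $\alpha>1$.

**Proposition 1.** *Fix $\alpha>0$, $C_0\in(0,1]$ and $D\ge1$, and let $\phi(d)=C_0(1-d/r)_+^\alpha$. There is $c>0$ such that, for $N\to\infty$ and $N\le L\le N^D$, some configuration of $O(NL)$ points on the line with $\Lambda(x)\le\varepsilon$ and $\rho\le Lr$ satisfies $\operatorname{err}(\delta,d)\ge cN^{-1/(1+\alpha)}Lr$ with probability tending to one.*

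## 4 Discussion

Our results have three limitations.

1. Corollary 1 determines the exponent but leaves a factor $N^{o(1)}$. The rank argument behind Theorem 2 is not quantitative, and it does not cover superpolynomial diameters.
2. We give a polynomial-time estimator with exponent $1/2$ only on the line. We do not know whether there is one for general convex hulls.
3. As in [2], the least favorable configurations are one-dimensional. Theorem 2 does not exclude faster rates when $\Omega$ is assumed to be wide in several directions.

## 5 Proofs

### 5.1 Preliminaries

In the proofs of Theorems 1 and 3 we take $r=1$, and $C$ denotes numerical constants. We write
$$\eta:=\sqrt{\varepsilon\log n},\qquad I_\phi:=\int_0^1\phi\ \ge\ p_0/2,\qquad p_{ii}:=\phi(0).$$
By hypothesis, $\eta/p_0$ may be assumed smaller than any given numerical constant. If $\rho\le C/p_0$, then (3) holds for any estimator by taking $s$ small. We may therefore also assume that $p_0\rho$ exceeds any given numerical constant.

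**Lemma 1.** *With probability at least $1-n^{-2}$, any two nodes $i,j$ are joined by a path of at most $16d_{ij}+2$ edges whose nodes lie within distance 1 of the segment $[x_i,x_j]$.*

*Proof.* Suppose first that $d_{ij}\le1/4$. Since $\rho>1$, the hull contains a segment of length $1/8$ starting at $x_i$. At least $1/(16\varepsilon)$ nodes lie within $\varepsilon$ of this segment, and each is within $1/2$ of both $x_i$ and $x_j$. The probability that none is a common neighbor is at most $(1-p_0^2)^{1/(16\varepsilon)-2}\le n^{-4}$. Take a union bound over such pairs.

For a general pair, cut the segment into $\lceil8d_{ij}\rceil$ equal parts. Then join the nodes nearest to consecutive division points by paths of two edges. ∎

**Lemma 2.** *Let $d,d'$ be two arrays, and let $0<\lambda_0\le2$ and $0<\xi\le1$. Suppose there are two sets of pairs, each containing at least a fraction $c$ of all pairs, on which $d_{ij}\ge\ell>0$. Suppose that $d'_{ij}/d_{ij}\le\lambda_0$ on the first set and $d'_{ij}/d_{ij}\ge\lambda_0+\xi$ on the second. Then every $\hat d$ satisfies*
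$$\operatorname{err}(\hat d,d)\vee\operatorname{err}(\hat d,d')\ge\sqrt c\,\xi\ell/7 .$$

*Proof.* Use the root mean square norm. If $\|s\hat d-d\|\le\Delta$ and $\|s'\hat d-d'\|\le\Delta$, then $\|d'-\lambda d\|\le(1+\lambda)\Delta$ for $\lambda=s'/s$. Bound the left side from below using the second set if $\lambda\le\lambda_0+\xi/2$, and the first set otherwise. ∎

### 5.2 Proof of Theorem 1

For an interval $J\subset\Omega$, let $\mu_J(l)$ be the length of the part of $J$ whose nearest node is $l$, with ties broken by index. Then $\mu_J(l)\le2\varepsilon$. For each $k$, the nodes $l$ with $p_{kl}>0$ carry total mass at most 3. By Hoeffding's inequality, $(W\mu_J)_k$ is within $5\eta$ of its mean with probability at least $1-2n^{-8}$. Since $\phi$ is monotone, this mean is within $6\varepsilon$ of $\int_J\phi(|z-x_k|)\,dz$.

We use at most $2n^2$ deterministic intervals below. With probability at least $1-n^{-2}$, all of them satisfy
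$$\Big|(W\mu_J)_k-\int_J\phi(|z-x_k|)\,dz\Big|\le6\eta\quad\text{for all }k.\tag{6}$$

Assume (6) and the event of Lemma 1. If $x_k\in[x_i,x_j]$, every path from $i$ to $j$ has a node within distance 1 of $x_k$, so $k\in V_{ij}$. Conversely, the path of Lemma 1 shows that every node of $V_{ij}$ is within distance 19 of $[x_i,x_j]$.

For $J=[x_i,x_j]$, the vector $\mu_J$ is supported on $V_{ij}$. Hence every feasible $w$ satisfies
$$d_{ij}\le\mu_J^\top Ww=w^\top W\mu_J\le(2I_\phi+6\eta)\sum_lw_l .$$

Now let $J$ be the part of $\Omega$ within distance 20 of $[x_i,x_j]$. Let $J',J''$ be the unit intervals at the two ends of $\Omega$. By (6), the vector
$$w=\frac{\mu_J}{2I_\phi-6\eta}+\frac4{p_0}(\mu_{J'}+\mu_{J''})$$
is feasible: the second term covers the nodes in $J'\cup J''$, and the first covers the rest of $V_{ij}$. Thus
$$\frac{d_{ij}}{2I_\phi+6\eta}\le\hat d_{ij}\le\frac{d_{ij}+40}{2I_\phi-6\eta}+\frac8{p_0},$$
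and (3) follows with $s=2I_\phi$. ∎

### 5.3 Proof of Theorem 2

We may assume $\gamma<1$. Constants may depend on $(\alpha,C_0,\gamma,D)$ but not on $N$ or $L$, and $N$ is taken large.

**The case $L\le N^\gamma$.** A lower bound of order $r$ suffices. As in [2], we use a periodic deformation. Take $r=1$ and the indicator link. Compare the points of $\varepsilon\mathbb Z\cap[0,L-1]$ with their images under $s\mapsto s+\sin(2\pi s)/(4\pi)$. This map is increasing and commutes with translation by 1, so the two graphs coincide. Both configurations have $\Lambda\le\varepsilon$ and diameter at most $L$.

Let $d,d'$ be their distance arrays. A constant fraction of the pairs have $d_{ij}\ge L/4$ and $d'_{ij}\le d_{ij}$. A constant fraction have $d_{ij}\ge L/4$ and $d'_{ij}\ge d_{ij}+1/(4\pi)$. Lemma 2 with $\xi=1/(4\pi L)$ concludes this case.

**The case $L>N^\gamma$.** Set
$$K=\lceil N^{(\beta+\gamma)/2}\rceil,\qquad\zeta=N^{-\gamma},\qquad\tau=K\zeta,\qquad M=\Big\lceil\frac{2(D+2)}{\gamma-\beta}\Big\rceil .$$
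We choose units so that $r=K$ and $\varepsilon=K/N$. Nodes will be placed at integers, with independent random offsets in $(-1,1)$. Claims 1 and 2 construct offset distributions that compensate for a dilation on all small subgraphs. Claims 3 and 4 show that small subgraphs are all that matter.

Let $\mathcal I=\{0,\dots,M,*\}$ and $H(z)=\mathbb 1\{z<0\}$. Let $\mathcal K$ be the space of smooth functions on $\mathbb R$ that vanish on $[0,\infty)$ and whose derivative has compact support in $(-1,0)$.

A *pattern* $F$ is a simple graph on at most $M$ vertices, not necessarily connected, in which each edge $e$ has an orientation and a label $(a_e,l_e)\in\mathcal I\times\{-1,\dots,3\}$. There are finitely many patterns. For functions $S=(S_a)_{a\in\mathcal I}$ and a finite signed measure $\pi$ on $(-1,1)$, define
$$m_F(S,\pi)=\int\prod_{e=(i,j)}S_{a_e}(\theta_i-\theta_j-l_e)\prod_i\pi(d\theta_i).$$
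We define two vectors indexed by the pairs $(F,o)$, where $o$ is a vertex of $F$.

- The $(F,o)$ entry of $\mathcal V_{S,\pi}(\sigma)$ is this integral with $\pi$ replaced by $\sigma$ at the vertex $o$.
- The $(F,o)$ entry of $\mathcal E_{S,\pi}(T)$ is the sum, over the edges $e$ at $o$, of this integral with $S_{a_e}$ replaced by $T_{a_e}$ on the edge $e$.

**Claim 1.** *There exist $S$, a probability density $\pi_0$ and functions $\sigma_1,\dots,\sigma_R$ such that:*

*(a) The functions $S_0,\dots,S_M$ and $S_*-H$ are non-increasing elements of $\mathcal K$, and $S_0(-1)=1$.*

*(b) The functions $\pi_0,\sigma_1,\dots,\sigma_R$ belong to $C_c^\infty(-1,1)$, and $\pi_0$ is positive on $[-\frac12,\frac12]$ and on the support of each $\sigma_k$.*

*(c) The vectors $\mathcal V_{S,\pi_0}(\sigma_k)$, $k\le R$, are linearly independent.*

*(d) The $R+1$ vectors $\mathcal V_{S',\pi'}(\sigma_k)$, $k\le R$, and $\mathcal E_{S',\pi'}(T)$ are linearly dependent whenever $\pi'$ is an integrable function and $S',T$ are bounded and measurable, with $S'=S$ and $T=0$ outside $(-1,0)$.*

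*Proof.* For $S\in\mathcal K^{\mathcal I}$ and a signed measure $\pi$, consider the span of all $\mathcal V_{S,\pi}(\sigma)$ and all $\mathcal E_{S,\pi}(T)$. Here $\sigma$ ranges over finite signed measures and $T$ over $C_c^\infty(-1,0)^{\mathcal I}$. Let $R$ be the largest dimension of this span over all $(S,\pi)$.

Linear independence is an open condition. Hence (d) holds for any $S$ as in (a): approximate $S'$ and $T$ boundedly and almost everywhere by smooth functions, and use dominated convergence.

Next we show that the vectors $\mathcal V$ alone can reach dimension $R$. Take a maximizing pair $(S,\pi)$ and finitely many $\sigma$ and $T$ that give $R$ independent vectors. By approximation, we may assume that $\pi$ and these $\sigma$ are supported on a finite set $\Theta$ whose points are distinct modulo 1.

For each of these $T$, each $h\in\{0,\dots,M\}$ and each $\theta\in\Theta$, choose a new point $\theta^{T,h}$ close to $\theta$. We seek $\tilde S\in\mathcal K^{\mathcal I}$ that agrees with $S$ on $\Theta-\Theta+\mathbb Z$ and outside $(-1,0)$, and that satisfies
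$$\tilde S_a\big(\pm(\theta^{T,h}-\theta')-l\big)=(S_a+hT_a)\big(\pm(\theta-\theta')-l\big)\tag{7}$$
for all $\theta'\in\Theta$, all labels $(a,l)$ and both signs.

If the argument on the left lies outside $(-1,0)$, then the argument on the right lies in the same component of the complement, provided $\theta^{T,h}$ is close enough to $\theta$. There $S_a$ is constant and $T_a=0$, so (7) holds automatically. For a generic choice of the new points, the remaining arguments on the left are distinct and avoid $\Theta-\Theta+\mathbb Z$. We thus obtain $\tilde S$ by adding finitely many smooth bumps to $S$.

For the chosen measures $\sigma$ we have $\mathcal V_{\tilde S,\pi}(\sigma)=\mathcal V_{S,\pi}(\sigma)$. By (7), the vector
$$\mathcal V_{\tilde S,\pi}\Big(\sum_{\theta\in\Theta}\pi(\{\theta\})\,\delta_{\theta^{T,h}}\Big)$$
is the value at $h$ of a polynomial of degree at most $M$ whose linear coefficient is $\mathcal E_{S,\pi}(T)$. By interpolation, this coefficient lies in the range of $\mathcal V_{\tilde S,\pi}$. That range therefore has dimension $R$. Mollifying, we obtain $\tilde\pi,\sigma_1,\dots,\sigma_R\in C_c^\infty(-1,1)$ such that the vectors $\mathcal V_{\tilde S,\tilde\pi}(\sigma_k)$ are independent.

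It remains to enforce (a) and (b). Choose a non-increasing $S^\circ\in\mathcal K$ whose derivative is negative on the supports of the derivatives of all $\tilde S_a$. Choose a nonnegative $\pi^\circ\in C_c^\infty(-1,1)$ that is positive on $[-\frac12,\frac12]$ and on the supports of $\tilde\pi$ and the $\sigma_k$. Consider
$$\tilde S_a+hS^\circ\ \ (a\le M),\qquad\tilde S_*+h(S^\circ+H),\qquad\tilde\pi+h\pi^\circ .$$
Some $R\times R$ minor of the vectors $\mathcal V(\sigma_k)$ is a polynomial in $h$ that is nonzero at $h=0$, and hence nonzero for all large $h$. For large $h$, the required monotonicity and positivity also hold. Finally, normalize $S_0$, $S_*$ and the density by positive constants. This only rescales the coordinates of $\mathcal V$. ∎

These objects depend only on $M$. For $t\in[0,1]$ define
$$S^t_a(z)=\sum_{j=0}^a\frac{t^j}{j!}\,S_{a-j}^{(j)}\big((1+\zeta t)z\big)\quad(a\le M),\qquad S^t_*(z)=S_*\big((1+\zeta t)z+\tau t\big).$$
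Then $S^0=S$, and for large $N$ we have $S^t=S$ outside $(-1,0)$. These functions describe a dilation. Indeed, Taylor's formula gives, uniformly in $y\in\mathbb R$ and $0\le k\le K$,
$$\begin{aligned}\sum_{a=0}^M(\zeta k)^aS_a\big((1+\zeta t)y-k\big)&=\sum_{a=0}^M(\zeta k)^aS^t_a(y-k)+O(\tau^{M+1}),\\ S_*\big((1+\zeta t)y-K\big)&=S^t_*(y-K).\end{aligned}\tag{8}$$

**Claim 2.** *There are a constant $t_0\in(0,1]$ and probability densities $(\pi_t)_{0\le t\le t_0}$, starting at $\pi_0$ and lying between $\pi_0/2$ and $2\pi_0$, with the following property. For every pattern $F$ and all values $t_i\in[0,t_0]$ assigned to its vertices,*
$$\Big|\int\prod_{e=(i,j)}S_{a_e}^{(t_i+t_j)/2}(\theta_i-\theta_j-l_e)\prod_i\pi_{t_i}(\theta_i)\,d\theta-m_F(S,\pi_0)\Big|\le C\max_{i,j}|t_i-t_j|^2.\tag{9}$$

*Proof.* For $u\in\mathbb R^R$ with $\|u\|\le1$, put $\pi^u=\pi_0+\sum_ku_k\sigma_k$. Let $G_F$ be the integral defining $m_F$, with $S^{t_e}$ on each edge $e$ and $\pi^{u^{(i)}}$ at each vertex $i$. We view it as a function of all the $t_e$ and $u^{(i)}$.

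We first check that $G_F$ has a bounded Lipschitz gradient, uniformly in $N$. Its only nonsmooth factors have the form $H(\theta_i-\theta_j-l_e+\tau t_e/(1+\zeta t_e))$. Replace $H$ by a mollification, whose derivative has $L^1$ norm one. In the derivatives of order at most two, terms with at most one factor $H'$ are bounded. So are terms with factors $H'$ on two different edges, because in a simple graph the two linear forms $\theta_i-\theta_j$ are independent. A term with $H''$ reduces to these cases after one integration by parts. These bounds do not depend on the mollification, which proves the assertion.

Let $\mathcal V(t,u)$ be the matrix with columns $\mathcal V_{S^t,\pi^u}(\sigma_k)$, and let
$$\mathcal E(t,u)=\lim_{t'\to t}\mathcal E_{S^t,\pi^u}\Big(\frac{S^{t'}-S^t}{t'-t}\Big).$$
Their entries are sums of first derivatives of the $G_F$, so they are uniformly bounded and Lipschitz. By (c), the least singular value of $\mathcal V(t,u)$ is bounded below on a fixed neighborhood of $(0,0)$. By (d), on that neighborhood $\mathcal E(t,u)$ lies in the column space of $\mathcal V(t,u)$. Applying the pseudo-inverse, we see that the differential equation
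$$\mathcal V(t,u)\,\dot u=-\tfrac12\mathcal E(t,u),\qquad u(0)=0,\tag{10}$$
has a solution on a fixed interval $[0,t_0]$, with $\dot u$ uniformly bounded and Lipschitz.

Set $\pi_t=\pi^{u(t)}$. The coordinate of (10) for the one-vertex pattern says that $\int\pi_t$ is constant. By (b), $\pi_0/2\le\pi_t\le2\pi_0$ if $t_0$ is small enough. The other coordinates of (10) say that the integral in (9), as a function of $(t_i)$, has zero gradient wherever all the $t_i$ are equal. It therefore equals $m_F(S,\pi_0)$ along this diagonal, and (9) follows from the Lipschitz bound on its gradient. ∎

**The link.** Fix $C_*\in(C_0,1)$. Define $\kappa_5,\dots,\kappa_K>0$ by
$$\sum_{k'=k}^K\kappa_{k'}=C_*\Big(\frac{K+2-k}K\Big)^\alpha,\qquad5\le k\le K,$$
and put $\kappa_k=0$ for other $k$. Let
$$\phi(y)=\sum_{k=5}^K\kappa_k\sum_{a=0}^M(\zeta k)^aS_a(y-k)+\kappa_KS_*(y-K).\tag{11}$$
This function is non-increasing, constant on $[0,4]$ and zero on $[K,\infty)$, with $\phi(0)=C_*+o(1)$. It is at least $\kappa_K=C_*(2/K)^\alpha$ on $[0,K)$. For $4\le k<K$, it is at least $C_*((K+1-k)/K)^\alpha$ on $[k-1,k)$. Hence $\phi\in\Phi(\alpha,C_0)$.

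**The two priors.** Take $B=\lfloor KL/2\rfloor$ blocks of $m=\lceil(N/K)\log^2N\rceil$ nodes each, so that $n=mB\le NL\log^2N$. Let $b_i\in[B]$ be the block of node $i$. Given an offset $\theta_i$, let $s_i$ be the point of $[1,B]$ nearest to $b_i+\theta_i$. This truncation affects only the first and last blocks.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that vanishes outside $[\frac14,\frac34]$ and equals one on $[\frac38,\frac58]$. Put
$$t_i=t_0\,\chi(b_i/B),\qquad f(s)=s+\zeta t_0\int_0^s\chi(u/B)\,du .$$
Let $U$ be uniform on $\{0,1\}$. Given $U$, the offsets are independent, and:

- if $U=0$, then $\theta_i\sim\pi_0$ and $x_i=s_i$;
- if $U=1$, then $\theta_i\sim\pi_{t_i}$ and $x_i=f(s_i)$.

In both cases $\rho\le KL=Lr$. A given subinterval of $[1,B]$ of length $\varepsilon/2$ contains no $s_i$ with probability at most $e^{-cm\varepsilon}\le e^{-c\log^2N}$. Hence $\Lambda(x)\le\varepsilon$ with probability $1-o(1)$. We now show that the mutual information $I(U;W)$ tends to zero.

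Orient each pair $e=(i,j)$ so that $k=b_i-b_j\ge0$. If $k\le1$ or $k\ge K+2$, then $p_e$ is deterministic and $W_e$ can be discarded. Otherwise $k-2\le x_i-x_j\le k+3$. On this interval, only the terms of (11) with index $k+l$, $-1\le l\le3$, can vary. Put $\omega_k=\sum_{l=-1}^3\kappa_{k+l}$ and $\bar k=K+2-k$. Then
$$\phi(k+3)\le p_e\le\phi(k-2)\le\phi(k+3)+C'\omega_k,\qquad0<\omega_k\le C\,\bar k^{\alpha-1}K^{-\alpha}.$$
Moreover, $p_e\ge c(\bar k/K)^\alpha$ whenever $p_e>0$. Define
$$p_k^-=(\phi(k+3)-\omega_k)_+,\qquad p_k^+=p_k^-+2(C'+1)\omega_k,\qquad z_e=\frac{p_e-p_k^-}{p_k^+-p_k^-}.$$
Since $p_e-p_k^-\ge p_e\wedge\omega_k$, we have
$$c\le z_e\le\tfrac12\ \text{ if }x_i-x_j<K,\qquad z_e=0\ \text{ otherwise}.\tag{12}$$

Given the positions, we can generate the edges in two stages. First draw independent variables $Z_e\sim\mathrm{Ber}(z_e)$. Then draw $W_e\sim\mathrm{Ber}(p_k^+)$ if $Z_e=1$, and $W_e\sim\mathrm{Ber}(p_k^-)$ if $Z_e=0$.

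As $C_0(\bar k/K)^\alpha\le\phi(k-2)\le p_k^+\le C_*+o(1)$, we have
$$q_k:=\frac{(p_k^+-p_k^-)^2}{p_k^+(1-p_k^+)}\le C\,\bar k^{\alpha-2}K^{-\alpha}.$$
Using $1/\beta=1+(\alpha\wedge1)$, we obtain
$$\lambda:=2m\sum_{k=2}^{K+1}q_k\le CNK^{-1/\beta}\log^3N\le N^{-(\gamma-\beta)/2}.\tag{13}$$
Independently of everything else, let $\mathcal O$ be the random graph that contains each of the remaining pairs independently with its probability $q_k$.

**Claim 3.** *We have $I(U;W)\le I(U;(Z_e)_{e\in\mathcal O}\mid\mathcal O)$.*

*Proof.* This is the comparison used in [13]; we include the argument. Let $\mathsf h$ be the binary entropy in nats and $p(z)=p_k^-+(p_k^+-p_k^-)z$. Since $p(z)(1-p(z))\ge zp_k^+(1-p_k^+)$, the function $q_k\mathsf h(z)-\mathsf h(p(z))$ has a nonpositive second derivative. By Jensen's inequality,
$$I(U;W_e\mid Y)\le q_k\,I(U;Z_e\mid Y)$$
whenever $(U,Y)$ is independent of $W_e$ given $Z_e$.

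Take $Y$ to be all the other observations. By the chain rule, the information about $U$ does not decrease if $W_e$ is replaced by an observation that reveals $Z_e$ with probability $q_k$ and nothing otherwise. Make this replacement for one pair at a time. ∎

**Claim 4.** *Let $F$ be a fixed connected graph on at most $M$ nodes, whose edges are among the remaining pairs. Then $I(U;(Z_e)_{e\in F})\le C\Delta^2$, where $\Delta=\zeta/L+\tau^{M+1}$.*

*Proof.* Let $P_0,P_1$ be the laws of $(Z_e)_{e\in F}$ given $U=0$ and $U=1$. The block indices in $F$ differ by at most $M(K+1)=O(B/L)$. If $F$ meets the first or last block, then all its $t_i$ vanish and $f$ acts on its nodes as a translation, so $P_0=P_1$.

Otherwise $s_i=b_i+\theta_i$ throughout $F$, and $\max|t_i-t_j|=O(1/L)$. Under $U=1$, the trapezoidal rule and $1/L\le\zeta$ give
$$x_i-x_j=\Big(1+\zeta\,\frac{t_i+t_j}2\Big)(s_i-s_j)+O(\zeta/L).$$
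Now $z_e$ is a bounded monotone function of $x_i-x_j$, and $s_i-s_j$ has a bounded density. Dropping the remainder thus changes $z_e$ by $O(\zeta/L)$ in $L^1$.

By (11), under $U=0$ the variable $z_e$ is an affine function, with bounded coefficients, of the variables $S_a(\theta_i-\theta_j-l)$. By (8), under $U=1$ it is the same affine function of the variables $S_a^{(t_i+t_j)/2}(\theta_i-\theta_j-l)$, up to $O(\Delta)$ in $L^1$.

The probability of an outcome $w\in\{0,1\}^F$ is the expectation of $\prod_ez_e^{w_e}(1-z_e)^{1-w_e}$. Expanding this product and applying (9) to each term gives
$$|P_0(w)-P_1(w)|\le C(\Delta+L^{-2})\le C\Delta .$$

By (12), $P_0(w)$ is at least a constant times the probability, under $\pi_0$, of the event
$$\{\theta_i-\theta_j<K-(b_i-b_j)\text{ for all }e=(i,j)\text{ with }w_e=1\}.$$
Each threshold is an integer at least $-1$, and a threshold of 2 or more imposes no constraint. This probability therefore takes values in a finite set that does not depend on $N$. If it is positive, then $P_0(w)\ge c$. If it is zero, then $P_0(w)=P_1(w)=0$, because $\pi_t\le2\pi_0$ and $f$ does not decrease distances. Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence, we get
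$$I(U;(Z_e)_{e\in F})\le\sum_{w:\,P_0(w)>0}\frac{(P_0(w)-P_1(w))^2}{P_0(w)+P_1(w)}\le C\Delta^2.\qquad∎$$

**Conclusion.** Every node has expected degree at most $\lambda$ in $\mathcal O$. Counting trees with $M$ edges, the probability that $\mathcal O$ has a component with more than $M$ nodes is at most $Cn\lambda^M$. On that event we bound the information by $\log2$.

Given $U$ and $\mathcal O$, the variables $Z_e$ of different components are independent. The information is therefore at most the sum over components. Claims 3 and 4 give
$$I(U;W)\le Cn\lambda^M+Cn\Delta^2\le Cn\lambda^M+Cn\tau^{2M+2}+CN^{1-2\gamma}\log^2N .$$
This tends to zero by (13), the choice of $M$, and $\gamma>1/2$. By Pinsker's inequality, every guess of $U$ is wrong with probability at least $1/2-o(1)$.

Let $d^0_{ij}=|b_i-b_j|$ and $d^1_{ij}=|f(b_i)-f(b_j)|$. The true distances differ from $d^U$ by at most 4. The ratio $d^1_{ij}/d^0_{ij}$ equals 1 for distinct blocks in $[1,B/4]$, and equals $1+\zeta t_0$ for distinct blocks in $[3B/8,5B/8]$. By Lemma 2, no $\hat d$ has error less than $c\zeta B$ for both arrays.

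Guess $U$ by the array for which $\hat d$ has the smaller error. Whenever this guess is wrong, $\operatorname{err}(\hat d,d)\ge c\zeta B-4$. Here $\zeta B\asymp N^{-\gamma}Lr$, and $N^{-\gamma}Lr\ge r=K\to\infty$. Since $\Lambda(x)\le\varepsilon$ with probability $1-o(1)$, some fixed configuration has the properties stated in the theorem. ∎

### 5.4 Proof of Theorem 3

We return to the conventions of Section 5.1.

**Claim 1.** *With probability at least $1-1/n$, the true pair $(x,\phi)$, placed isometrically in $\mathbb R^n$, is admissible.*

*Proof.* Edges have length at most 1, so (4) follows from Lemma 1. If $|A|\vee|B|=k$, the diagonal contributes at most $k$ to the sum in (5). By Hoeffding's inequality, the rest exceeds $3k^{3/2}\sqrt{\log n}$ in absolute value with probability at most $2n^{-9k}$. There are at most $n^{2k}$ such pairs of nonempty sets, and $\sum_{k\ge1}2n^{-7k}\le n^{-2}$. ∎

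Assume this event, and let $(y,\psi)$ be the selected candidate. Since $n\ge\rho/(2\varepsilon)\ge1/\varepsilon$, we have $\Lambda(y)\le2\varepsilon$. After doubling $\varepsilon$, both candidates satisfy $\Lambda\le\varepsilon$. The rest of the proof is deterministic.

By (4),
$$\|y_k-y_l\|\le16\|x_k-x_l\|+2,\qquad\|x_k-x_l\|\le16\|y_k-y_l\|+2.\tag{14}$$
Put $q_{kl}=\psi(\|y_k-y_l\|)$ and $m=\lceil1/(2\varepsilon)\rceil$. If $\mu\in[0,2\varepsilon]^n$ has total mass at most 1, then $\mu/(2\varepsilon)$ is a convex combination of indicators of sets of size at most $m$. Hence, by (5), any two such vectors $\mu,\nu$ satisfy
$$\Big|\sum_{k,l}\mu_k\nu_l(p_{kl}-q_{kl})\Big|\le32\eta.\tag{15}$$

**Claim 2.** *For all $i,j$, we have $I_\phi\|y_i-y_j\|\le(I_\psi+C\eta)\|x_i-x_j\|+C$. The same holds with the two candidates exchanged.*

*Proof.* We use only properties that the two candidates share, so it suffices to prove the first inequality. Parametrize $[x_i,x_j]$ by arc length as $\xi(z)=x_i+ze$, and let $a(z)$ be the node whose $x$-position is nearest to $\xi(z)$. Put $h=9\sqrt\varepsilon$. Call $z$ *thick* if $\xi(z)+w\in\Omega$ for some $w\perp e$ with $\|w\|=h$.

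Cut $[0,d_{ij}]$ at the first and last thick points, if there are any. This gives at most three intervals $[z',z'']$. Each either has two thick endpoints or has no thick interior point. For such an interval, write
$$\ell=z''-z',\qquad y_{a(z'')}-y_{a(z')}=\ell'e',\qquad \ell'\ge0,\quad\|e'\|=1 .$$
By the triangle inequality and (14), it suffices to prove
$$I_\phi\ell'\le(I_\psi+C\eta)\ell+C.\tag{16}$$
By (14), we may assume that $\ell$ and $\ell'$ exceed a large numerical constant, and then $\ell'\le17\ell$.

*Case 1: both endpoints are thick.* The hull contains a right triangle with legs $[\xi(z'),\xi(z'')]$ and $[\xi(z'),\xi(z')+w]$, where $\|w\|=h$. It contains a similar triangle at the other endpoint. Thus each $\xi(z)$ with $z\in[z',z'']$ belongs to a square of side $h/2$ contained in $\Omega$.

This square contains at least $(h/6\varepsilon)^2\ge2m$ points that are $3\varepsilon$-separated. Their nearest nodes are distinct. So there is a set $A_z$ of $2m$ nodes within distance $h$ of $\xi(z)$. Let $g(z)$ be a median of $\langle y_k,e'\rangle$ over $k\in A_z$.

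Fix $t\in(0,1]$. Apply (15) to the uniform distributions on the lower half of $A_z$ and the upper half of $A_{z+t}$, ordered by $\langle y_k,e'\rangle$. By monotonicity of the links,
$$\phi(t+2h)\le\psi\big((g(z+t)-g(z))_+\big)+32\eta .$$
By (14), the total increase of $g$ along $z',z'+t,\dots,z'+\lfloor\ell/t\rfloor t$ is at least $\ell'-C$. Some step therefore increases $g$ by at least $\lambda t$, where $\lambda=(\ell'-C)/\ell\in(0,17]$. Hence
$$\phi(t+2h)\le\psi(\lambda t)+32\eta\qquad\text{for all }t\in(0,1].$$
Integrating over $t$ gives $I_\phi\le I_\psi/\lambda+C\eta$, which implies (16).

*Case 2: no interior point is thick.* For $u\in[0,\ell']$, let $b(u)$ be the node whose $y$-position is nearest to $y_{a(z')}+ue'$. Put $z(u)=\langle x_{b(u)}-x_i,e\rangle$. Whenever $z(u)\in(z',z'')$, the point $x_{b(u)}$ is within $h$ of $\xi(z(u))$.

We first show that
$$z'+1\le z(u)\le z''-1\qquad\text{for }C\le u\le\ell'-C.\tag{17}$$
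Suppose $z(u)<z'+1$, and move from $u$ to $\ell'$ in steps of length at most 1. By (14), each step changes $z(\cdot)$ by at most 20, and $z(\ell')\ge z''-3$. So $z(\tilde u)\in[z'+1,z'+21]$ for some $\tilde u\ge u$. Then $\|x_{b(\tilde u)}-x_{a(z')}\|\le22$, and (14) gives $u\le\tilde u\le C$. The other end is symmetric, which proves (17).

We now evaluate one double integral under both candidates. For $u$ as in (17), we have $\|x_{a(z)}-x_{b(u)}\|\le|z-z(u)|+2h$, so that $\int_{z'}^{z''}p_{a(z)b(u)}\,dz\ge2I_\phi-4h$. For every $z$, projecting onto $e'$ gives $\int_0^{\ell'}q_{a(z)b(u)}\,du\le2I_\psi+2\varepsilon$. Therefore
$$\iint p_{a(z)b(u)}\,dz\,du\ge2I_\phi\ell'-C\eta\ell-C,\qquad\iint q_{a(z)b(u)}\,dz\,du\le2(I_\psi+\varepsilon)\ell .$$

To compare these integrals, partition both ranges into unit intervals and one shorter interval. The image of Lebesgue measure on any of these intervals, under $a$ or $b$, is a vector to which (15) applies. If $p_{a(z)b(u)}$ or $q_{a(z)b(u)}$ is nonzero, then $\|y_{a(z)}-y_{b(u)}\|\le18$. By (14), each $z$-interval thus interacts with at most $C$ of the $u$-intervals. The two integrals differ by at most $C\eta\ell$, and (16) follows. ∎

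By Claim 2 and (14),
$$|I_\phi\hat d_{ij}-I_\psi d_{ij}|\le C(\eta d_{ij}+1)\quad\text{for all }i,j.$$
Apply this to a pair with $d_{ij}=\rho$, for which $\hat d_{ij}\ge(\rho-2)/16$. Since $p_0\rho$ is large and $\eta/p_0$ is small, we get $I_\psi\ge p_0/64$. Dividing by $I_\psi$ proves (3) with $s=I_\phi/I_\psi$. ∎

### 5.5 Proof of Proposition 1

Take $r=1$. Place points with spacing $\varepsilon$ on $[0,L/2]$ and with spacing $\varepsilon/Q$ on $(L/2,L]$, where $Q$ is a large constant. By Lemma 1, the graph is connected with probability tending to one.

Let $\lambda=C_3N^{1/(1+\alpha)}$. For $C_3$ large enough and every node $k$ in the left half, comparison with an integral gives
$$\sum_{l:\,x_l\le L/2}p_{kl}\,e^{\lambda(x_l-x_k-1)}\le C(N\lambda^{-1-\alpha}+\lambda^{-\alpha})\le e^{-1}.$$
Consider self-avoiding paths in the left half that start at a given node, have $T$ edges, and advance by at least $d$. Their expected number is at most $e^{-T+\lambda(T-d)}$, and there are none if $T<d$. The sum over $d\le T\le d(1+1/(2\lambda))$ is at most $2e^{-d/2}$.

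Apply this to a shortest path from $i$ to $j$, where $x_i<x_j\le L/4$, stopped when it first reaches or passes $x_j$. With probability tending to one, $\delta_{ij}/d_{ij}\ge1+1/(2\lambda)$ for all such pairs with $d_{ij}\ge L/8$.

Now apply (1) to the subgraph on the right half. If $Q$ is large enough, it gives $\delta_{ij}/d_{ij}\le1+1/(4\lambda)$ for all pairs in that half with $d_{ij}\ge L/8$, because $L/\lambda\to\infty$. Each of the two sets contains a constant fraction of all pairs. Lemma 2 with $\hat d=d'=\delta$ gives $\operatorname{err}(\delta,d)\ge cL/\lambda$. ∎
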